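\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[thm]
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\cH}{\mathcal{H}}

\title{Free tangle decompositions of tunnel number two knots via thin position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nogueira's theorem that, if a tunnel number two knot is the union of two free $2$-string tangles, then the two strings of one of these tangles are $\mu$-primitive. We thin the genus three Heegaard splitting first, after which an Euler characteristic count leaves four positions for the decomposing sphere. As an application we recover his prime knots whose tunnel number drops by two under connected sum.
\end{abstract}

\maketitle

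\section{Introduction}

The \emph{tunnel number} $t(K)$ of a knot $K\subset S^3$ is the least number of disjoint arcs that must be attached to $K$ to obtain a graph whose exterior is a handlebody.

A small tunnel number limits the ways in which a sphere can decompose a knot. Tunnel number one knots are prime, by Norwood \cite{Norwood}, and have no essential tangle decomposition at all, by Gordon and Reid \cite{GR}. Tunnel number two knots can have such decompositions, and among these Morimoto \cite{Mor95} found the first examples with $t(K_1\#K_2)<t(K_1)+t(K_2)$. In \cite{Mor07} he asked whether a union of two free $2$-string tangles can have tunnel number three, and showed that such a knot would give a drop by two. Nogueira \cite{Nog} constructed such knots, disproving a conjecture of Moriah \cite{Moriah}. Li and Qiu \cite{LQ} later obtained arbitrarily large drops for prime knots by another method.

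This paper gives a new proof of the theorem on which Nogueira's examples rest. A tangle is \emph{free} if its exterior is a handlebody. For a string $s$ in a ball $B$, we write $\hat s$ for the knot obtained by closing $s$ with an arc in $\partial B$, and call $s$ \emph{unknotted} if $\hat s$ is trivial.

\begin{defn}
A string $s\subset B$ is \emph{$\mu$-primitive} if $(B,s\cup\tau)$ is a free tangle for some unknotted string $\tau$ disjoint from $s$.
\end{defn}

The further condition $t(\hat s)\le1$ imposed in \cite{Nog} is automatic, since $\tau$ is a tunnel for $\hat s$.

\begin{thm}[Nogueira]\label{main}
Suppose that a knot $K$ with $t(K)\le 2$ is the union of two free $2$-string tangles. Then in one of these tangles both strings are $\mu$-primitive.
\end{thm}

\begin{cor}\label{three}
If a knot is the union of two free $2$-string tangles, each having a string that is not $\mu$-primitive, then its tunnel number is three.
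\end{cor}

\begin{thm}[Nogueira]\label{examples}
Infinitely many prime knots $K_1$ have $t(K_1)=3$ and satisfy $t(K_1\#K_2)\le3$ for every $3$-bridge knot $K_2$.
\end{thm}

\begin{cor}\label{drop}
The equality $t(K_1\#K_2)=t(K_1)+t(K_2)-2$ holds for infinitely many pairs of prime knots.
\end{cor}

The proof of Theorem \ref{main} in \cite{Nog} lists the ways in which the decomposing sphere $S$ can cut a neighborhood of the knot and its tunnels, and treats each by outermost arc arguments. This occupies most of that paper. We instead thin the Heegaard splitting, allowing disks that meet $K$ once. Then either $S$ is a thin surface, or it meets a single thick surface in one, two or four parallel curves. In each case the $\mu$-primitive strings can be read off directly.

The thinning technique is not new. It goes back to Casson and Gordon \cite{CG}, Scharlemann and Thompson \cite{ST}, and Hayashi and Shimokawa \cite{HS}. The version used here, and the counting of net Euler characteristic, are due to Taylor and Tomova \cite{TT1,TT2}. The sweep-out argument follows Rubinstein and Scharlemann \cite{RS}. We prove the special case that we need, since we must keep track of one additional bound. Apart from standard facts, the only result quoted in the proof of Theorem \ref{main} is a uniqueness theorem of Ozawa \cite{Oz}, which \cite{Nog} also uses.

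Section \ref{prelim} fixes the setting. Section \ref{meet} determines how a closed surface of small complexity can meet $S$, and Section \ref{thin} constructs the thin splitting. Theorem \ref{main} is proved in Section \ref{proof}, and Theorem \ref{examples} is deduced in Section \ref{application}.

\section{Preliminaries}\label{prelim}

We use the following standard facts. The last is \cite[Proposition 3.1 and Corollary 3.2]{Wald}.
\begin{itemize}
\item[(F1)] An incompressible surface cuts a handlebody into handlebodies. A closed surface of positive genus in a handlebody is compressible.
\item[(F2)] An incompressible surface in a compression body is $\partial$-compressible if its boundary lies in the positive boundary and it has no closed or disk components.
\item[(F3)] An essential curve on the boundary of a solid torus $Y\subset S^3$ that bounds a disk outside $Y$ is a longitude: it crosses some meridian disk once.
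\item[(F4)] Let $F$ be a compact connected orientable surface other than $S^2$. A connected incompressible surface in $F\times I$ that misses $F\times0$ is parallel to a subsurface of $(F\times1)\cup(\partial F\times I)$.
\end{itemize}

A \emph{$(g,1)$-decomposition} of a knot is a genus $g$ Heegaard surface of $S^3$ that cuts the knot into two arcs, each $\partial$-parallel in its handlebody. Only the trivial knot has a $(0,1)$-decomposition. The next lemma is well known.

\begin{lem}\label{criterion}
Let $s$ be a string in a ball $B$.
\begin{itemize}
\item[(a)] The string $s$ is $\mu$-primitive if and only if $\hat s$ has a $(1,1)$-decomposition.
\item[(b)] Suppose a surface $G$ with one boundary curve cuts $B$ into two handlebodies of genus $g$, meets $s$ at most once, and cuts $s$ into $\partial$-parallel arcs. Then $s$ is unknotted if $g=0$, and $\mu$-primitive if $g=1$.
\end{itemize}
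\end{lem}

\begin{proof}
(a) Let $U$ and $U'$ be the solid tori of a $(1,1)$-decomposition. A meridian disk $L$ cuts $U'$ into a ball containing an unknotted arc of $\hat s$. The complementary ball $U\cup N(L)$, with its arc, is a copy of $(B,s)$. The cocore $\tau$ of the $2$-handle $N(L)$ has exterior $U$, so $\tau$ is unknotted and $s\cup\tau$ is free.

The converse is needed only in Section \ref{application}. An arc in a handlebody whose exterior is a handlebody is $\partial$-parallel \cite{Gordon}. So, given $\tau$, the string $s$ is $\partial$-parallel in the solid torus $B-N(\tau)$, whose boundary is then a $(1,1)$-decomposition of $\hat s$.

(b) Close $s$ with an unknotted arc in the ball $S^3-B$. If $G$ meets $s$, cap $G$ with a disk in that ball meeting the closing arc once. Otherwise cap $G$ with the disk of $\partial B$ that contains $\partial s$. Either way we obtain a $(g,1)$-decomposition of $\hat s$.
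\end{proof}

Now let a sphere $S$ decompose $K$ into free $2$-string tangles in balls $B_1$ and $B_2$. If a string $s$ of a free tangle $(B,s\cup s')$ is unknotted, then it is $\mu$-primitive, and so is $s'$, with $\tau=s$. Hence \emph{we assume from now on that all four strings are knotted}.

Surfaces are transverse to $K$, and isotopies preserve $K$. The points of $F\cap K$ are the \emph{punctures} of a surface $F$. We write $p(F)$ for their number and $g(F)$ for the genus, and set
\[ x(F)=p(F)-\chi(F). \]

\begin{defn}
A \emph{c-disk} is a disk with at most one puncture. A curve in $F-K$ is \emph{essential} in $F$ if it bounds no c-disk in $F$. The surface $F$ is \emph{c-incompressible} if no essential curve in $F$ bounds a c-disk with interior disjoint from $F$. A \emph{trivial sphere} is a sphere with at most two punctures. A \emph{trivial ball} is a ball that misses $K$ or meets it in one unknotted arc.
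\end{defn}

Every mod $2$ cycle of dimension two meets $K$ an even number of times; we refer to this as \emph{parity}. In particular, $x(F)$ is even for closed $F$, and two c-disks with the same boundary have the same number of punctures. An essential curve in $S$ has two punctures on each side, so disjoint essential curves in $S$ are parallel.

The sphere $S$ is c-incompressible. Indeed, a c-disk in $B_i$ with essential boundary would be unpunctured by parity, and would separate the two strings. The group of a nontrivial knot would then embed in the free group $\pi_1(B_i-K)$. For the same reason the tangles have no local knots, so a trivial sphere in $B_i$ bounds a trivial ball in $B_i$.

Ozawa's theorem \cite{Oz} states that if a knot has an essential free $2$-string tangle decomposition, then every essential tangle decomposition of it, with any number of strings, is isotopic to that one. For us this means:
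\begin{itemize}
\item[(O)] $K$ is prime, so every trivial sphere bounds a trivial ball; and every c-incompressible sphere with at least four punctures is isotopic to $S$.
\end{itemize}

\begin{lem}\label{swap}
Let $\Delta$ be a c-disk meeting a surface $F$ in closed curves, with $\partial\Delta$ either disjoint from $F$ or essential in $F$.
\begin{itemize}
\item[(a)] If the curves in the interior of $\Delta$ are all inessential in $F$, then $\partial\Delta$ bounds a c-disk near $\Delta\cup F$ whose interior misses $F$.
\item[(b)] If some curve of $\Delta\cap F$ is essential in $F$, then one such curve bounds a c-disk near $\Delta\cup F$ whose interior misses $F$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), choose a curve bounding an innermost c-disk in $F$, and replace the subdisk that it bounds in $\Delta$ by a push-off of this c-disk. By parity the result is a c-disk. It meets $F$ in fewer curves, and we repeat. For (b), apply (a) to the subdisk bounded by a curve innermost in $\Delta$ among those essential in $F$.
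\end{proof}

\section{Intersections of closed surfaces with $S$}\label{meet}

\begin{lem}\label{small}
Let $G$ be a surface properly embedded in $B_i$, with boundary curves essential in $S$. If $G$ is an unpunctured annulus or a twice-punctured disk, then it is parallel to a subsurface of $S$. Moreover, $G$ is not an unpunctured pair of pants.
\end{lem}

\begin{proof}
Suppose $G$ is one of these three surfaces. Let $E$ be the exterior of the strings in $B_i$. Then $G^\circ=G\cap E$ is an annulus or a pair of pants. Each of its boundary curves is nontrivial in $\pi_1(E)$ and bounds a disk outside $E$. So $G^\circ$ is incompressible, and it cuts $E$ into handlebodies. If $G$ is an annulus, one of these is a solid torus bounded by $G$ and an annulus in $S$, and (F3) makes the two annuli parallel.

Otherwise, let $\Delta$ be a $\partial$-compressing disk for $G^\circ$, with $\partial\Delta=\alpha\cup\beta$ and $\alpha\subset G^\circ$. Let $R$ be the component of $\partial E$ cut along $\partial G^\circ$ that contains $\beta$. As $G^\circ$ is incompressible, $\beta$ is an essential arc in $R$.

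If $G$ meets both strings, then $\partial G^\circ$ cuts $\partial E$ into two pairs of pants. If not, $G$ meets each string an even number of times and has an odd number of boundary curves. Then each curve of $\partial G$ separates the ends of one string from the ends of the other. So there are three possibilities for $R$.

\emph{$R$ is an annulus.} Cutting $R$ along $\beta$ and adding two copies of $\Delta$ gives a compressing disk for $G^\circ$, which is impossible.

\emph{$R$ is a one-holed torus around a string $s$ that misses $G$.} Both ends of $\alpha$ lie on $\partial R$, so $\alpha$ separates the planar surface $G$. One half of $G$, together with $\Delta$, is a planar surface in the knot exterior $B_i-N(s)$. Its boundary curve containing $\beta$ is nonseparating on the boundary torus, and its other boundary curves are trivial there. So $s$ is unknotted, a contradiction.

\emph{$R$ is a pair of pants with $\partial R=\partial G^\circ$.} This occurs only when $G$ is a twice-punctured disk. The surface $R\cup G^\circ$ bounds a genus two handlebody $Y\supset\Delta$, which is the exterior of two arcs in a ball. The three curves of $\partial R$ represent the three nonzero classes in $H_1(Y;\mathbb Z/2)$.

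If $\alpha$ joins two different curves, then $\Delta$ cuts $Y$ into one solid torus. If $\alpha$ has both ends on one curve, then $\Delta$ cuts $Y$ into two solid tori, since otherwise the other two curves would be parallel on a single solid torus. In either case each solid torus is bounded by an annulus from $G^\circ$ and an annulus from $R$, and these are parallel by (F3). Regluing along $\Delta$ shows that $G^\circ$ is parallel to $R$. Hence $G$ is parallel to a twice-punctured disk in $S$.
\end{proof}

For a closed surface $F$ transverse to $S$, write $F_i=F\cap B_i$.

\begin{lem}\label{count}
Let $F$ be a closed surface such that every curve of $F\cap S$ that is essential in $F$ is essential in $S$. Then $S$ can be isotoped, by exchanging parts of it for push-offs of parts of $F$, so that every component of $F$ with $x\le2$ misses $S$.

If $F$ is connected and $x(F)=4$, then after the isotopy $F\cap S$ consists of $k\in\{0,1,2,4\}$ curves, essential in both surfaces, and up to exchanging $B_1$ and $B_2$:
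\begin{itemize}
\item if $k=1$, then $F_1$ is an unpunctured one-holed torus, and $F_2$ is a one-holed torus with two punctures or a disk with four;
\item if $k=2$, then each $F_i$ is a twice-punctured annulus, an unpunctured two-holed torus, or a pair of unpunctured one-holed tori;
\item if $k=4$, then each $F_i$ is an unpunctured four-holed sphere.
\end{itemize}
\end{lem}

\begin{proof}
An innermost c-disk in $F$ cobounds a trivial ball with a c-disk in $S$. Pushing $S$ across such balls removes all curves inessential in $F$. Using Lemma \ref{small}, remove also every component of $F_i$ that is an unpunctured annulus or a twice-punctured disk. Each step only deletes curves of intersection.

We may now suppose that $F$ is connected and meets $S$. Let $G$ be a component of $F_i$, with $b$ boundary curves. Capping these with twice-punctured disks of $S$ shows that $p(G)$ is even. Since $x(G)=2g(G)-2+b+p(G)$, Lemma \ref{small} gives $x(G)\ge1$, with equality only for an unpunctured one-holed torus. Also, $x(G)=2$ only when $(g,b,p)$ is $(0,2,2)$, $(1,2,0)$ or $(0,4,0)$.

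If $x(F_1)=1$, then $k=1$. So $F$ separates the punctures of $S$, and therefore meets $K$. Thus $F_2$ is punctured, and $x(F_2)\ge3$. Equality holds only for the two surfaces in the statement. The case $x(F_2)=1$ is symmetric. Otherwise $x(F_1),x(F_2)\ge2$, and equality in both gives the cases $k=2$ and $k=4$. In all cases $x(F)\ge4$.
\end{proof}

\section{Thin splittings of $(S^3,K)$}\label{thin}

The bodies and splittings below are the v.p.-compressionbodies and multiple v.p.-bridge surfaces of \cite{TT1}, in the case of a knot in $S^3$. In a \emph{product} $F\times I$, the knot is always required to be vertical.

\begin{defn}
A \emph{body} is a connected $3$-manifold $C\subset S^3$ with a chosen boundary component $\partial_+C$, such that some disjoint c-disks with boundary in $\partial_+C$ cut $C$ into trivial balls and a product $\partial_-C\times I$. Here $\partial_-C=\partial C-\partial_+C$ may be empty. We call these c-disks the \emph{defining disks}.
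\end{defn}

If $K$ is ignored, a body is a compression body. The defining disks can be isotoped off any given disjoint c-disks in $\partial_+C$. So gluing bodies along c-disks in their positive boundaries produces bodies.

\begin{lem}\label{body}
Let $C$ be a body.
\begin{itemize}
\item[(a)] Each component $F$ of $\partial_-C$ has $g(F)\le g(\partial_+C)$ and $x(F)\le x(\partial_+C)$. If both are equalities and $\partial_-C$ contains no trivial sphere, then $C$ is a product.
\item[(b)] If $\partial_-C=\emptyset$, then $C$ is a handlebody. Either $K\cap C$ consists of $\partial$-parallel arcs, or $C$ is $N(K)$ with $1$-handles attached. This holds with any knot in place of $K$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Rebuild $C$ from $F\times I$, one defining disk at a time, keeping the result connected. A self-gluing raises the genus of the positive boundary by $1$, and raises $x$ by $0$ or $2$. Attaching a new piece with positive boundary $F'$ raises the genus by $g(F')$. It raises $x$ by $x(F')+2\ge0$ if the disk is unpunctured, and by $x(F')\ge0$ if the disk is punctured. If neither number changes, then $F'$ is a trivial sphere, so the piece is a trivial ball, and attaching it does not change the homeomorphism type of the pair.

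(b) Reglue the punctured disks first. The trivial balls join up into trivial balls or into $N(K)$. The remaining gluings miss $K$.
\end{proof}

\begin{lem}\label{cut}
Let $C$ be a body with no trivial sphere in $\partial_-C$, and let $P\subset C$ be a c-incompressible surface with $\partial P\subset\partial_+C$. If $P$ has no closed component, it cuts $C$ into bodies, whose negative boundaries make up $\partial_-C$. If $P$ is closed, connected and not a trivial sphere, it is parallel to a component of $\partial_-C$.
\end{lem}

\begin{proof}
The defining disks cut $C$ into products $F\times I$, where $F$ is a c-disk or a component of $\partial_-C$. In each of these, a trivial sphere bounds a trivial ball. By the innermost disk argument the same holds in $C$. So we can isotope $P$ to meet the defining disks in arcs only.

The part of $P$ in each $F\times I$ is then c-incompressible, and we may take it to miss $F\times0$. By (F4), applied in the exterior of $K$, each of its components is parallel to a subsurface of the positive boundary. This proves the second assertion.

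For the first, $P$ cuts $F\times I$ into a copy of $F\times I$ and products $R\times I$ with $\partial R\ne\emptyset$. Vertical disks cut the latter into trivial balls. So all these pieces are bodies, and $C$ cut along $P$ is obtained by gluing them along c-disks.
\end{proof}

\begin{defn}
A \emph{splitting} $\cH$ is a family of disjoint closed connected surfaces, called \emph{thick} or \emph{thin}, that cuts $S^3$ into bodies. A thick surface is the positive boundary of both adjacent bodies, and a thin surface lies in the negative boundary of both. The union of the two bodies adjacent to a thick surface is its \emph{block}. For $f=g$ or $f=x$, set
\[ f(\cH)=\sum_{H\text{ thick}}f(H)-\sum_{F\text{ thin}}f(F). \]
\end{defn}

The blocks and thin surfaces are the vertices and edges of a tree. Fix a thick surface $H_0$. For any other thick surface $H$, let $F_H$ be the boundary component of its block that faces $H_0$. Then
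\begin{equation}\label{net}
f(\cH)=f(H_0)+\sum_{H\ne H_0}\bigl(f(H)-f(F_H)\bigr),
\end{equation}
and each term of the sum is nonnegative by Lemma \ref{body}(a).

From here until the end of the proof of Theorem \ref{main}, assume that $t(K)\le2$.

\begin{lem}\label{exist}
There is a splitting $\cH$ with $g(\cH)\le3$ and $x(\cH)\le4$ such that:
\begin{itemize}
\item[(a)] no thin surface is a trivial sphere, and no body is a product;
\item[(b)] no thick surface contains disjoint essential curves that bound c-disks in its two adjacent bodies, one in each;
\item[(c)] every thin surface $F$ of positive genus has $x(F)\le2$.
\end{itemize}
\end{lem}

\begin{proof}
Start with the boundary $\Sigma$ of a neighborhood of $K$ and two unknotting tunnels. It is a splitting, with $g(\Sigma)=3$ and $x(\Sigma)=4$. As long as possible, apply the first available move from this list.
\begin{enumerate}
\item If a thin surface is a trivial sphere, it bounds a trivial ball by (O). Delete it and all surfaces inside that ball. The adjacent body absorbs the ball and remains a body. By \eqref{net}, neither $g(\cH)$ nor $x(\cH)$ increases.
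\item If a body is a product, delete its two boundary components. The three bodies that merge form a body, since the defining disks extend vertically. Both $g(\cH)$ and $x(\cH)$ are unchanged.
\item Suppose (b) fails for a thick surface $H$, with c-disks $D\subset C$ and $D'\subset C'$. Write $H_D$, $H_{D'}$ and $H_{DD'}$ for the results of compressing $H$ along one or both. Replace $H$ by $H_D$ and $H_{D'}$, whose components are thick, with $H_{DD'}$ between them, whose components are thin. The new regions are $C$ cut along $D$, $C'$ cut along $D'$, and two copies of $H_{DD'}\times I$, each with a pair of c-disks identified. These are unions of bodies, by Lemma \ref{cut}. The alternating sums of $\chi$ and of $p$ are unchanged, and there is always one more thick surface than thin. So $g(\cH)$ and $x(\cH)$ are unchanged.
\end{enumerate}

Call $g(H)+x(H)\ge-2$ the \emph{weight} of a thick surface $H$. Compressing along an essential curve yields components of smaller weight: neither $g$ nor $x$ increases, $g$ drops if the curve is nonseparating, and $x$ drops if it is separating. So each move deletes thick surfaces or replaces one by finitely many lighter ones. The process therefore stops, and then (a) and (b) hold.

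For (c), we claim that at most one thick surface has weight $6$ or more. The surface $\Sigma$ has weight $7$, and only move (3) can apply to it. Compressing $\Sigma$ along an unpunctured disk gives components of weight at most $4$. A punctured disk lies on the side containing $K$ and is nonseparating by parity, so it gives one component, of weight $6$. Later moves create only weights below $6$. This proves the claim.

Now suppose a thin surface $F$ has $g(F)\ge1$ and $x(F)\ge4$. By (a) and Lemma \ref{body}(a), both adjacent thick surfaces have weight at least $6$, contrary to the claim.
\end{proof}

Fix a splitting $\cH$ as in Lemma \ref{exist}.

\begin{lem}\label{sweep}
Let $M=C\cup_H C'$ be a block, and let $P\subset M$ be a closed surface or a properly embedded c-disk. After an isotopy of $P$ in $M$, every curve of $P\cap H$ that is essential in $H$ is essential in $P$.
\end{lem}

\begin{proof}
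Take as a spine of $C$ the union of $\partial_-C$ and a graph dual to the defining disks. The graph has a vertex in each trivial ball, placed on $K$ if the ball meets $K$. It has an edge through each disk, running along $K$ if the disk is punctured. Do the same for $C'$. The complement of the spines in $M$ is a product, with levels $H_r$ for $0<r<1$.

Put $P$ in general position. Then $P\cap H_r$ changes only at finitely many levels, each containing one tangency or one puncture of $P$. Give any other level the label $C$ if some curve of $P\cap H_r$ is essential in $H_r$ and bounds a c-disk on the $C$ side of $H_r$. Define the label $C'$ likewise.

By Lemma \ref{exist}(b), no level has both labels. The curves just below and just above an exceptional level can be made disjoint in $H-K$. So these two levels do not have opposite labels either.

Near the spine of $C$, each curve of $P\cap H_r$ is either the boundary of a copy of a defining disk, or parallel to $\partial P\subset\partial_-C$. A curve of the first kind bounds a c-disk in $C$. A curve of the second kind misses all the defining disks. When it occurs, one of those disks has essential boundary; otherwise a component of $\partial_-C$ would be a copy of $H$, and $C$ would be a product by Lemma \ref{body}(a). By Lemma \ref{exist}(b), then, levels near the spine of $C$ do not have the label $C'$. Symmetrically, levels near the spine of $C'$ do not have the label $C$.

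It follows that some nonexceptional level has no label. By Lemma \ref{swap}(b), this level has the required property.
\end{proof}

\begin{lem}\label{thinsurfaces}
Every thin surface is a twice-punctured torus or a sphere isotopic to $S$. Moreover, $S$ can be isotoped off all the thin surfaces.
\end{lem}

\begin{proof}
We first show that no essential curve in a thin surface bounds a c-disk. Otherwise Lemma \ref{swap}(b) gives such a c-disk $P$ properly embedded in a block $C\cup_HC'$, say with $\partial P\subset\partial_-C$. By Lemma \ref{sweep} we may assume that all curves of $P\cap H$ are inessential in $H$. By Lemma \ref{swap}(a) we can replace $P$ by a c-disk that misses $H$, and then by one that also misses the defining disks of $C$. Now $P\subset\partial_-C\times I$. Projecting to $\partial_-C$ shows that $\partial P$ is null-homotopic or peripheral in $\partial_-C-K$, hence inessential. This is a contradiction.

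By (O), each thin sphere is therefore isotopic to $S$. Together with Lemma \ref{exist}(c), this shows that every thin surface has $x\le2$. So Lemma \ref{count} moves $S$ off all of them. A thin surface must then be punctured, since otherwise it would be a closed incompressible surface in a tangle exterior, contrary to (F1). A punctured surface of positive genus with $x\le2$ is a twice-punctured torus.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We consider the possible positions of $S$ with respect to $\cH$.

\begin{prop}\label{k0}
If $\cH$ has a thin sphere, then one tangle has two $\mu$-primitive strings.
\end{prop}

\begin{proof}
Cut $S^3$ along all the thin spheres. Applied within each region, \eqref{net} shows that the region contributes to $g(\cH)$ at least the genus of any of its thick surfaces. The contributions add up to at most $3$, and at least two of the regions are balls. So there is a ball $B$ among the regions whose thick surfaces all have genus at most one. By Lemma \ref{thinsurfaces}, $(B,K\cap B)$ is a copy of one of the two tangles.

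Suppose $B$ contains a thin torus $F$. The two adjacent thick surfaces are tori, so they have $x>x(F)=2$ by Lemma \ref{body}(a). Then \eqref{net} gives $x(\cH)\ge4+4-2$, which is false. So the interior of $B$ contains just one surface $H$ of $\cH$, with $g(H)\le1$ and $x(H)\le4$.

Let $s$ be either string in $B$. Erase the other string, and cap off $B$ with a trivial ball containing the closing arc of $\hat s$. Then $H$ cuts $S^3$ into two bodies for the knot $\hat s$, both with empty negative boundary. We apply Lemma \ref{body}(b) to these. If $H$ missed $s$, then $\hat s$ would be the core of an unknotted solid torus. So $H$ meets each string at least twice.

If $H$ is a sphere, then $p(H)\le6$, and some string meets it exactly twice. That string is unknotted, a contradiction. So $H$ is a torus with $p(H)=4$, and it is a $(1,1)$-decomposition of $\hat s$ for both strings $s$. Lemma \ref{criterion}(a) completes the proof.
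\end{proof}

Assume now that all thin surfaces are tori, and let $n$ be their number. By Lemma \ref{thinsurfaces} we may place $S$ in a block $C\cup_HC'$. Apply Lemma \ref{sweep} and then Lemma \ref{count} to $S$ and $H$; the sphere stays in the block. It still meets $H$, since otherwise it would be parallel to a thin surface by Lemma \ref{cut}. As $x(H)\le x(\cH)\le4$, we conclude that $x(H)=4$. Thus $S\cap H$ consists of $k\in\{1,2,4\}$ curves, and $H_i=H\cap B_i$ is as in Lemma \ref{count}.

Take $H_0=H$ in \eqref{net}. Every term of the sum for $x$ vanishes. By Lemma \ref{body}(a), each of the $n$ terms of the sum for $g$ is then positive. So $g(H)+n\le3$. Since $p(H)=6-2g(H)$, this says that
\begin{equation}\label{tori}
2n\le p(H).
\end{equation}

Write $C_i=C\cap B_i$ and $C_i'=C'\cap B_i$. Every essential curve in $S\cap C$ or $S\cap C'$ is essential in $S$, so these surfaces are c-incompressible. By Lemma \ref{cut}, the components of $C_i$ and $C'_i$ are bodies, and their negative boundaries consist of thin tori. In particular, one whose positive boundary is a sphere is a ball. If neither $C_i$ nor $C_i'$ has negative boundary, then their union is $B_i$, and Lemma \ref{body}(b) applies to both.

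\begin{prop}\label{k1}
If $k=1$, then one tangle has two $\mu$-primitive strings.
\end{prop}

\begin{proof}
The strings in $B_1$ miss $H$, so each has both ends on one side of the curve $S\cap H$. As $K$ is connected, each string in $B_2$ has its ends on opposite sides, and so meets $H$ an odd number of times.

If $H_2$ is a disk with four punctures, then $C_2$ and $C_2'$ are balls, and some string meets $H_2$ once. That string is unknotted by Lemma \ref{criterion}(b), a contradiction.

So $H_1$ and $H_2$ are one-holed tori, $p(H)=2$, and every string meets $H$ at most once. By \eqref{tori}, some $B_i$ contains no thin surface. Lemma \ref{criterion}(b), with $G=H_i$, applies to both strings in that ball.
\end{proof}

\begin{prop}\label{k2}
If $k=2$, then one tangle has two $\mu$-primitive strings.
\end{prop}

\begin{proof}
Name the bodies so that $S\cap C$ is an annulus $A$, and $S\cap C'$ is a pair of twice-punctured disks.

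Suppose $H_i$ is a twice-punctured annulus. Then $C'_i$ is a ball. Each string in $B_i$ meets $H_i$ an even number of times, so one of them, $s$, is a $\partial$-parallel arc in $C'_i$. Since $s$ is knotted in $B_i$, its ends lie in different disks of $S\cap C'$. So $C_i'$ is a regular neighborhood of $s$, and the rest of $B_i$ is not a solid torus. As $\partial_+C_i$ is a torus, it follows that $\partial_-C_i$ is a thin torus and, ignoring $K$, that $C_i\cong T^2\times I$.

The thin tori just found number $p(H)/2$, so by \eqref{tori} there are no others. Hence, if $H_i$ is unpunctured, then $C_i$ is a genus two handlebody disjoint from $K$.

In both situations the core of $A$ is nontrivial in $\pi_1(C_i)$. So, ignoring $K$, the annulus $A$ is incompressible in $C$. By (F2) it has a $\partial$-compressing disk $\Delta$, say in $C_1$. Since $\partial\Delta$ crosses the core of $A$ once, $C_1$ is not $T^2\times I$, and $H_1$ is connected. Thus $H_1$ is an unpunctured two-holed torus, and $C_1'$ is a solid torus in which both strings are $\partial$-parallel.

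Transfer $N(\Delta)$ from $C_1$ to $C'_1$. What remains of $C_1$ is a solid torus meeting $S$ in a disk, while $C_1'$ only gains a ball attached along a disk. Now Lemma \ref{criterion}(b) applies to both strings in $B_1$.
\end{proof}

\begin{prop}\label{k4}
If $k=4$, then one tangle has two $\mu$-primitive strings.
\end{prop}

\begin{proof}
Here $p(H)=0$, so there are no thin surfaces. Name the bodies so that $S\cap C$ is a pair of annuli $A\cup A'$. Then $K\subset C'$. By (F2) there is a $\partial$-compressing disk $\Delta$ for $A\cup A'$ in $C$; say that it lies in $C_1$ and meets $A$.

Since $H_1$ is a four-holed sphere, $C_1$ is a genus two handlebody, and $C_1'$ is a solid torus in which both strings are $\partial$-parallel. The disk $\Delta$ cuts $C_1$ into a solid torus $Y$, which meets $S$ in $A'$ and a disk. The core of $A'$ is nontrivial in $\pi_1(Y)$ and bounds a disk in $B_2$. By (F3), $Y$ has a meridian disk $\Delta'$ that meets $S$ in just one spanning arc of $A'$.

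Cutting $Y$ along $\Delta'$ leaves a ball that meets $S$ in two disks. This ball is a regular neighborhood of a string $\tau\subset B_1$. The exterior of $\tau$ is obtained from $C_1'$ by attaching the balls $N(\Delta)$ and $N(\Delta')$, each along a disk. So it is a solid torus in which both strings of the tangle are $\partial$-parallel. Hence $\tau$ is unknotted, and $(B_1,s\cup\tau)$ is free for each of these strings $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case of an unknotted string was settled in Section \ref{prelim}. If all strings are knotted, take the splitting of Lemma \ref{exist}. Either it has a thin sphere and Proposition \ref{k0} applies, or one of Propositions \ref{k1}, \ref{k2} and \ref{k4} does.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
The tunnel number is at least three by Theorem \ref{main}. A union of two free $m$-string tangles has tunnel number at most $2m-1$ by \cite[Corollary 2.4]{Mor07}, so it is exactly three.
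\end{proof}

\section{Degeneration of the tunnel number for prime knots}\label{application}

The construction in this section is Nogueira's \cite{Nog}. It uses the following upper bound.

\begin{prop}[{Morimoto \cite[Proposition 3.1]{Mor07}}]\label{upper}
If $K_1$ is the union of two free $2$-string tangles and $K_2$ is a $3$-bridge knot, then $t(K_1\#K_2)\le3$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{examples}]
Johnson and Thompson \cite{JT} show that tunnel number one knots can have arbitrarily large bridge number with respect to a Heegaard torus. So infinitely many tunnel number one knots $J$ have no $(1,1)$-decomposition.

Given such a knot, choose a string $s\subset B$ with $\hat s=J$, and slide the ends of an unknotting tunnel onto $\partial B$. The result is a free $2$-string tangle, and $s$ is not $\mu$-primitive by Lemma \ref{criterion}(a). Glue two copies of this tangle so as to obtain a knot $K_J$. Then $t(K_J)=3$ by Corollary \ref{three}, and Proposition \ref{upper} applies to $K_J$.

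All four strings are knotted, since neither tangle has two $\mu$-primitive strings. So (O) holds for $K_J$. Thus $K_J$ is prime, and it determines the knots of its four strings up to reflection. Each knot type therefore arises from only finitely many $J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{drop}]
Let $K_1$ be as in Theorem \ref{examples}, and let $K_2$ be a prime $3$-bridge knot with tunnel number two, such as $8_{16}$. A sum of two nontrivial knots has tunnel number at least two \cite{Norwood}, and if it has tunnel number two then one summand has tunnel number one \cite{Mor93}. Hence $t(K_1\#K_2)=3=t(K_1)+t(K_2)-2$.
\end{proof}

\end{document}
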